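\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\def\B{\mathbf{B}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}

\begin{document}
\title[Kernels of representations of braid groups on surfaces]
{The Lawrence-Krammer-Bigelow representation on surfaces is not faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extension of the Lawrence-Krammer-Bigelow representation
to braid groups on surfaces, due to An and Ko, has a nontrivial kernel for
every number of strands once the genus is large. The same holds for the
two-point Heisenberg representation of the mapping class group.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

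\subsection{Braid groups on surfaces and their representations}

Lawrence \cite{Law} let the classical braid groups act on the twisted
homology of the space of $k$ points in a punctured disc. The case $k=1$ gives
the Burau representation and the case $k=2$ gives the Lawrence-Krammer-Bigelow
representation. An and Ko \cite{AK} carried this construction over to
surfaces, and we keep their notation.

Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with one
boundary component, and let $\Sigma_n$ be $\Sigma$ with $n$ punctures. Write
$B_{n,k}(\Sigma)$ for the space of $k$-element subsets of $\Sigma_n$ and
$\B_{n,k}(\Sigma)$ for its fundamental group. The $n$-braid group
$\B_{0,n}(\Sigma)$ is a subgroup of the mapping class group of $\Sigma_n$.

For $k\ge2$, let $H_\Sigma$ be the two-step nilpotent group with generators
$q,t,m_i,\ell_i,\bar m_i,\bar\ell_i$ for $1\le i\le g$, which commute apart
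from
$$[m_i,\ell_i]=t^2,\qquad [\bar m_i,\ell_i]=[m_i,\bar\ell_i]=q.$$
Let $G_\Sigma$ be the subgroup generated by $q,t,m_i,\ell_i$. An and Ko define
an epimorphism $\phi_\Sigma:\B_{n,k}(\Sigma)\to G_\Sigma$, with associated
covering $\tilde B_{n,k}(\Sigma)$, and a homomorphism
$\psi_\Sigma:\B_{0,n}(\Sigma)\to H_\Sigma$. Every braid $\beta$ lifts to a
homeomorphism $\tilde\beta$ of the covering. Their main theorem
\cite[Theorem 3.2]{AK} says that
$$\Phi_k(\beta)(h\otimes x)=h\psi_\Sigma(\beta)\otimes\tilde\beta_*(x)$$
defines a representation of $\B_{0,n}(\Sigma)$ on
$\Z[H_\Sigma]\otimes_{\Z[G_\Sigma]}H_k^{BM}(\tilde B_{n,k}(\Sigma))$ which
extends that of Lawrence. The homology module is free. Products of $k$
disjoint arcs between punctures span a submodule of full rank, and a class
vanishes if it pairs trivially with all products of $k$ disjoint arcs with
ends on $\partial\Sigma$ \cite[\S3.2]{AK}.

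Blanchet, Palmer and Shaukat \cite{BPS} gave a parallel construction without
punctures. The mapping class group of $\Sigma$ acts on the Borel-Moore
homology of $B_{0,k}(\Sigma)$, taken relative to the configurations that meet
a fixed boundary interval, with coefficients in the group ring of a Heisenberg
group. This \emph{Heisenberg homology} is also free, and products of arcs span
it and detect its classes in the same sense.

\subsection{Faithfulness}

The Burau representation is unfaithful for $n\ge5$ by work of Moody
\cite{Moo}, Long and Paton \cite{LP} and Bigelow \cite{Big1}. Adding a second
point changes the answer: Bigelow \cite{Big2} and Krammer \cite{Kra} proved
that the Lawrence-Krammer-Bigelow representation is faithful for all $n$.
Bigelow's proof rests on a key lemma, which says that two arcs in a punctured
disc can be made disjoint if their two-point intersection pairing vanishes.

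An and Ko left the faithfulness of $\Phi_k$ open, and the problem is recorded
again in \cite{BGG}. In \cite{BPS}, a version of the key lemma on surfaces is
proposed as the first of two steps towards the linearity of mapping class
groups. The known kernels on surfaces arise for one point or for smaller
coefficient groups. Suzuki \cite{Suz} and Church and Farb \cite{CF} treated the
Magnus representation. The closest work is that of Detcherry and Martel
\cite{DM}. They related the kernels of the Heisenberg representations to the
intersection pairing, and found degeneracies for one point and for quotients
of the Heisenberg group by a central element. With the full coefficients they
proved faithfulness on a subgroup isomorphic to a pure braid group.

In this article we settle the question for two points in large genus, with the
full coefficients. The key lemma is false on surfaces (see
Theorem~\ref{thm:zero}). As a consequence, \emph{there is an integer $g_0$
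such that, for all $g\ge g_0$ and all $n\ge1$, the representation $\Phi_2$ is
not faithful, and neither is the two-point Heisenberg representation of the
mapping class group} (see Theorem~\ref{thm:main}). We do not estimate $g_0$,
and we do not decide faithfulness for $k\ge3$ or for small positive genus.

In \S2 we use elements of the Burau kernel to realize certain sums of pairings
as the pairing of a single pair of arcs. In \S3 we construct, in genus two, a
finite family of pairings whose leading terms take both signs in every
homology class that occurs. In \S4 we deduce that one of the realizable sums
is zero. In \S5 we turn the resulting arcs into a commutator in the kernel.
This last step adapts the method of \cite{Moo,LP,Big1}, and the passage from
mapping classes to braids uses Long's idea of intersecting normal subgroups
\cite{Lon}.

\section{The intersection pairing}

\subsection{Weighted punctures and the pairing}

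Let $X$ be a compact, connected, oriented surface with one boundary component.
Its Heisenberg group $\HH_X$ is the set $\Z\times H_1(X)$ with the product
$$(d,h)(d',h')=(d+d'+h\cdot h',\,h+h').$$
We call $d$ the \emph{degree} and $h$ the \emph{class} of $(d,h)$, and we put
$t=(1,0)$ and $\Lambda=\Z[t^{\pm1}]$. There is an epimorphism
$\phi_0:\B_{0,2}(X)\to\HH_X$ that sends the counterclockwise half twist to $t$
and whose second component is the homology class of the braid \cite{BPS}. It
takes the value $t^{2w}$ when one point goes counterclockwise round a
one-holed subsurface of genus $w$ that does not contain the other point. We
have $G_\Sigma=\langle q\rangle\times\HH_\Sigma$.

It is convenient to shrink such subsurfaces to punctures. A \emph{weighted
puncture} is a puncture $p$ together with an integer $w_p\ge1$ and an arc from
$p$ to $\partial X$, called its \emph{cut}. Cuts are disjoint. For a two-point
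braid $\delta$ avoiding the punctures, let $n_p(\delta)$ be its winding number
about $p$, measured by intersection with the cut, and put
\begin{equation}\label{eq:phi}
\phi(\delta)=\phi_0(\delta)\,t^{2\sum_p w_pn_p(\delta)}.
\end{equation}
If each $p$ is replaced by a one-holed surface of genus $w_p$, then $\phi$
becomes the restriction of $\phi_0$ for the larger surface. Lemmas
\ref{lem:local} and \ref{lem:chain}(1) below hold equally when some punctures
contribute the variable $q$ instead, and we use them in that form in \S5.

Let $\langle\ ,\ \rangle$ be the sesquilinear intersection pairing in the
covering defined by $\phi$. We compose it with the automorphism of the group
ring that multiplies each group element by the sign of its permutation. This
replaces the generator $t$ by $-t$ and has no effect on vanishing. Put
$P=\langle\ ,\ \rangle/(1+t)$.

Arcs are embedded and, unless they are said to end at punctures, avoid them.
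For an arc $A$, let $A'$ be a parallel copy and let $\mathbf A$ be a lift of
$A\times A'$. We write $P(A,C)$ for $P(\mathbf A,\mathbf C)$. For suitable
lifts, Bigelow's formula \cite{Big2} reads
\begin{equation}\label{eq:pairing}
P(A,C)=\sum_{a\in A\cap C}\ \sum_{b\in A\cap C'}
\epsilon_a\epsilon_b\,\phi(\delta_{ab}).
\end{equation}
Here $\epsilon_a,\epsilon_b$ are the signs of the crossings. The loop
$\delta_{ab}$ reaches $\{a,b\}$ with both points on $A$, and returns with one
point on $C$ and one on $C'$. When arcs end near $\partial X$ we choose lifts
by paths in a collar, so that the only ambiguity is a power of $t$. The
pairing is invariant under isotopy and under mapping classes that preserve
$\phi$. It satisfies $P(C,A)=t^{-1}\overline{P(A,C)}$, where the bar inverts
group elements. Two arcs with ends on $\partial X$ form an \emph{essential
pair} if no isotopy fixing the ends makes them disjoint.

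A \emph{band} in a subsurface $S$ is a rectangle whose long sides lie on
$\partial S$. Its \emph{core} $\lambda$ joins the short sides, and its
\emph{cocores} join the long sides. A subset of $X$ \emph{crosses} the band if
it meets $S$ only in a union of cocores. We say that a cycle lies in a subset
if both of its points do.

The second homology of the two-point configuration space of a band, relative
to the configurations meeting a short side, is free of rank one on
$\boldsymbol\lambda$. This is Poincar\'e dual to Bigelow's computation of
Borel-Moore homology \cite{Big3}. It has the following consequence.
\begin{itemize}
\item[(B)] For each cycle $x$ lying in $S$ there is a scalar $\xi$ such that
$P(x,y)=\xi P(\boldsymbol\lambda,y)$ whenever $y$ lies in a subset that crosses
the band.
\end{itemize}

For example, replace an arc $A$ by the arc that runs along $A$, turns round a
new puncture of weight $w$ at its end, and comes back. Up to a power of $t$,
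this multiplies $P(A,C)$ by
\begin{equation}\label{eq:finger}
f_w=(1-t^{2w})(1-t^{2w+1}).
\end{equation}
Indeed, by (B) it is enough to check this when $C$ crosses $A$ once, and then
\eqref{eq:pairing} gives $1-(1+t)t^{2w}+t^{4w+1}$. We put
$\nu_w=f_w\overline{f_w}$.

\subsection{Burau-trivial mapping classes}

Let $S\subset X$ be a subsurface with connected boundary. When one point moves
in $S$ and the other rests outside, $\phi$ defines a covering $\tilde S$.

\begin{defn}
A mapping class $\beta$ of $S$, fixing the boundary and each puncture, is
\emph{Burau-trivial} if for every path $a$ in $S$ with ends on $\partial S$,
the lifts of $a$ and $\beta a$ that start at the same point differ by a
boundary in $\tilde S$.
\end{defn}

These classes form a group. They remain Burau-trivial in any larger
subsurface. They preserve $\phi$, because two-point braids are generated by a
half twist outside $S$ and by motions of a single point. We write
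$U=\beta_*-1$ and $U^*=\beta_*^{-1}-1$, so that $P(Ux,y)=P(x,U^*y)$.

\begin{lem}\label{lem:local}
Let $\beta$ be Burau-trivial on $S$, and let $x$ be a lift of a product
$A\times C$ of disjoint arcs whose ends lie outside $S$, on $\partial X$ or at
punctures. Then $Ux$ is represented by a compact cycle lying in $S$.
\end{lem}

\begin{proof}
Cut $A$ and $C$ into their parts inside and outside $S$. Component by
component, write $\beta A_{\rm in}-A_{\rm in}=\partial F_A$ and
$\beta C_{\rm in}-C_{\rm in}=\partial F_C$, where $F_A,F_C$ are twisted
$2$-chains in the interior of $S$. Then
$$Ux=(\beta-1)(A_{\rm in}\times C_{\rm in})
+\partial F_A\times C_{\rm out}+A_{\rm out}\times\partial F_C .$$
The products $F_A\times C_{\rm out}$ and $A_{\rm out}\times F_C$ avoid the
diagonal. Modulo their boundaries, the last two terms equal
$\pm F_A\times\partial C_{\rm out}$ and $\pm\partial A_{\rm out}\times F_C$.
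The ends of $A$ and $C$ contribute nothing to relative or Borel-Moore
homology. The remaining points of $\partial A_{\rm out}$ and
$\partial C_{\rm out}$ lie on $\partial S$.
\end{proof}

A \emph{coupler} is a disc $S$ with weighted punctures, together with a band
and a Burau-trivial mapping class. In the next lemma, $S_i$ is a subsurface
with a band of core $\lambda_i$ and a Burau-trivial class $\beta_i$.

\begin{lem}\label{lem:chain}
{\rm(1)} Suppose that $S_1$ and $S_2$ meet only in squares where their bands
cross, and that $P(\lambda_1,\lambda_2)=0$. Then $P(U_2U_1x,y)=0$ for all
combinations $x,y$ of products of arcs. In particular this holds when $S_1$
and $S_2$ are disjoint.

{\rm(2)} Every coupler has a \emph{value} $B\in\Lambda$ with the following
property. Let $S_1,\dots,S_l$ be couplers such that consecutive ones meet only
where their bands cross. Let $T$ cross the band of $S_1$ and $N$ the band of
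$S_l$. Then
$$P(U_l\cdots U_1\mathbf T,\mathbf N)
=P(T,\lambda_1)B_1P(\lambda_1,\lambda_2)B_2\cdots B_lP(\lambda_l,N).$$
\end{lem}

\begin{proof}
(1) We have $P(U_2U_1x,y)=P(U_1x,U_2^*y)$. By Lemma~\ref{lem:local} the two
cycles lie in $S_1$ and $S_2$. Applying (B) to each, we see that their pairing
is $\xi P(\lambda_1,\lambda_2)\xi'$ for some scalars $\xi,\xi'$.

(2) Let $x$ be a combination of products of arcs, represented by a cycle that
lies in a subset crossing the band of a coupler $S$. By
Lemma~\ref{lem:local} and (B), we have $P(Ux,y)=\xi P(\boldsymbol\lambda,y)$
for every $y$ that also lies in such a subset. Extend a cocore to an arc $c$
with ends on $\partial X$, lifted so that $P(\lambda,c)=1$. Then
$$\xi=P(Ux,\mathbf c)=P(x,U^*\mathbf c)=P(x,\boldsymbol\lambda)B,$$
where $B$ comes from (B) applied to $U^*\mathbf c$. This scalar is computed
inside the disc $S$, so it lies in $\Lambda$ and depends only on the coupler.
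The formula follows by induction on $l$.
\end{proof}

Taking $T$ and $N$ to be parallel cocores gives $B=tP(\beta c,c')$. Conversely,
a Burau-trivial class of a punctured disc and an arc $c$ in that disc define a
coupler with cocore $c$.

By \cite{Big1} there is a nontrivial braid $\beta_0$ in the kernel of the
Burau representation on five strands. It is pure, and it is Burau-trivial when
all five weights are $1$. Choose an arc $c$ that is moved by $\beta_0$. Then
$(\beta_0c,c')$ is an essential pair, since disjoint arcs with adjacent ends
that separate the same punctures are parallel. Let $B_0$ be the value of this
coupler. If $B_0=0$, this pair already proves Theorem~\ref{thm:zero}, so
\emph{we assume that $B_0\ne0$}. The value $B_0'$ of $\beta_0^{-1}$ is a unit
multiple of $\overline{B_0}$ and is also nonzero.

\subsection{Sums of pairings}

Put
$$\tau=t^4,\qquad z=(1+\tau)(1+\tau^{-1})=\tau+2+\tau^{-1}.$$
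Let $L_1,\dots,L_r$ be disjoint arcs with ends on $\partial X$. Let $T_0$ cut
off a small half-disc containing their initial points, and suppose that each
$L_\gamma$ crosses $T_0$ once. Let $N$ be an arc that avoids the half-disc, and
put
$$W_\gamma=P(T_0,L_\gamma)P(L_\gamma,N).$$
Up to a power of $t$, this is $P(L_\gamma,N)$.

Place a puncture of weight $w$ between two consecutive arcs $L_\gamma$, just
outside the half-disc, with a cut that runs back across $T_0$. The loops that
compute $W_\gamma$ follow $T_0$, then $L_\gamma$, then $N$. Hence the
$W_\gamma$ on one side of the puncture are multiplied by $\tau^{w}$ relative
to those on the other side. We number the arcs along $T_0$ so that the later
ones gain this factor.

\begin{lem}\label{lem:sum}
Let $(\gamma_i,n_i,B_i)$ be a finite sequence in which the indices $\gamma_i$
and the integers $n_i$ are nondecreasing and each $B_i$ is the value of a
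coupler. After adding weighted punctures to $X$, we can find an arc $T$ such
that, up to a power of $t$,
$$P(T,N)=\sum_i\tau^{n_i}B_iW_{\gamma_i}.$$
If some summand is nonzero, then $(T,N)$ is an essential pair.
\end{lem}

\begin{proof}
For each $i$ take a parallel copy of $L_{\gamma_i}$, and between consecutive
copies place a puncture of weight $n_{i+1}-n_i$ whenever this is positive.
Stretch the band of the $i$th coupler along the $i$th copy. Its punctures then
lie at the two ends of the copy, next to $\partial X$. Their cuts can be taken
so short that they change the $W_\gamma$ at most by a common power of $t$. The
couplers are disjoint. Let $T$ be the image of $T_0$ under the product of their
mapping classes. Since $P(T_0,N)=0$, Lemma~\ref{lem:chain} gives the formula.

Suppose that $T$ could be isotoped off $N$. This would remain true after we
erase the punctures of all couplers but one. Erasing them makes the other
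mapping classes trivial, and leaves a single summand as the pairing. So every
summand would be zero.
\end{proof}

\begin{lem}\label{lem:values}
If $B$ is the value of a coupler, then so are $\nu_wB$ and
$B_0\overline{B_0}z^jB$ for all $w\ge1$ and $j\ge0$.
\end{lem}

\begin{proof}
Let $A,c$ be arcs in a punctured disc, and put $G=P(A,c)$. Stretch the band of
the given coupler along $A$. The whole disc, with cocore $c$, is then a coupler
of value $tP(c,A)BP(A,c)=\overline GGB$. Up to a power of $t$, we can take
$G=f_w$ by \eqref{eq:finger}. We can also take $G=B_0(1+\tau)^j$, by
Lemma~\ref{lem:sum} applied in a disc with $r=1$ and $W_1$ a power of $t$.
\end{proof}

\section{A family of arcs in genus two}

In this section $X$ has genus two. In a disc, Bigelow's argument shows that
the leading terms of \eqref{eq:pairing} cannot cancel, because they are
controlled by the terms in which the two points travel together. On $X$, the
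degree of a term also records a symplectic area. We use this to make a term in
which the points travel separately dominate all others.

\subsection{Walks}

Fix standard simple closed curves $c_1,c_2$ in one handle and $c_3,c_4$ in the
other, away from a collar of $\partial X$. The intersection numbers of a path
with these curves determine a \emph{class} in $H_1(X)$. This class is additive,
agrees with the homology class on loops, and is zero on paths in the collar.

A \emph{schedule} is a sequence of subsurfaces $Z_1,\dots,Z_m$, the first and
last of which are the collar. A \emph{walk} is a path from the collar to the
collar made of $m$ pieces, where the $i$th piece is constant or lies in $Z_i$.
A walk is \emph{moored} if all its break points lie on $\partial X$ and its
nonconstant pieces are arcs. For two walks whose pieces have classes $x_i$ and
$x_i'$, we define their \emph{relative area} to be
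$$\sum_{i<j}(x_i-x_i')\cdot(x_j-x_j').$$

\begin{lem}\label{lem:walks}
For every $K\ge1$ there is a schedule of length $m=O(K)$ with the following
properties. Let $\mathcal C$ be the set of classes of its walks.
\begin{itemize}
\item[(1)] $\mathcal C$ is finite, and each of its elements is the class of a
moored walk.
\item[(2)] If $v\in\mathcal C$ is not the midpoint of two distinct elements of
$\mathcal C$, then there are two moored walks of class $v$ with relative area
$2K^2$, and two with relative area $-2K^2$.
\end{itemize}
The pieces of these moored walks belong to finitely many isotopy types,
independent of $K$.
\end{lem}

\begin{proof}
Let $A$ be an annulus parallel to $c_i$ that crosses the other curve of the
same handle once, misses the remaining three curves, and meets $\partial X$ in
one interval. A \emph{step} in $A$ is a sequence of two discs. The first is $A$
cut open along the curve that it crosses. The second is $A$ cut open along a
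spanning arc that starts in the middle of the interval and misses that curve.
During a step, any walk gains the class $0$ or $\pm[c_i]$. A moored walk that
starts in the interval can gain any of the three and return to the interval.

We now define a \emph{block} for each curve $c=c_i$ and each ordering $(a,b)$
of the two curves in the other handle. Choose annuli $A_a,A_b$ parallel to
$a,b$ that meet $\partial X$ in the same interval $I_0$. Choose annuli
$A_1,A_2$ parallel to $c$, on opposite sides of it, that meet $\partial X$ in
intervals $I_1,I_2$. We can take $A_1$, $A_2$ and $A_a\cup A_b$ pairwise
disjoint. The interval $I_0$ is adjacent to both $I_1$ and $I_2$ on the circle
$\partial X$. So the collar contains a disc $D_1$ joining $I_0$ to $I_1$ and
missing $A_2$, and a disc $D_2$ joining $I_0$ to $I_2$ and missing $A_1$. The
block consists of five stages:
\begin{itemize}
\item[(i)] $K$ steps in $A_a$, followed by $K$ steps in $A_b$;
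\item[(ii)] the disc $D_1$;
\item[(iii)] $2K+1$ steps taken simultaneously in $A_1$ and $A_2$;
\item[(iv)] the disc $D_2$;
\item[(v)] a repetition of (i).
\end{itemize}
The schedule consists of the eight blocks, with the collar inserted before,
between and after them.

A walk that moves in $A_1$ during (iii) is still in $A_1$ at the end of that
stage, so it is constant in (iv) and (v). A walk that moves in $A_2$ during
(iii) was constant in (i) and (ii). Let
$Q=\{i[a]+j[b]: |i|,|j|\le K\}$. The class gained in the block therefore lies
in one of the sets
$$Q+\{j[c]:|j|\le2K+1\},\qquad Q+Q .$$
We call the block \emph{open} in the first case and \emph{closed} in the
second. A moored walk attains any class of the second set by using (i) and
(v). It attains any class of the first set in two ways: by (i), (ii) and $A_1$,
or by $A_2$, (iv) and (v). Thus $\mathcal C$ is a union of lattice boxes
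centred at the origin, one for each choice of open blocks. This proves (1).

Suppose that for each of the four curves $c$, one of its two blocks is closed.
Opening these four blocks changes every half-width of the box by
$(2K+1)-2K=1$, so all points of the original box are midpoints. Hence a point
$v$ as in (2) is a corner of a box for which both blocks of some curve $c$ are
open. In each of those blocks, the contribution to $v$ is
$$\pm(2K+1)[c]+K(\epsilon_a[a]+\epsilon_b[b]),$$
where the signs are those of the coordinates of $v$.

Take two moored walks of class $v$ whose pieces have equal classes outside one
of these two blocks, and which pass through that block in the two ways just
described. The differences $x_i-x_i'$ vanish except in (i) and (v), where they
are opposite. The cross terms between (i) and (v) add up to zero, so the
relative area is $2K^2\epsilon_a\epsilon_b\,[a]\cdot[b]$. The other block has
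the opposite ordering of $a$ and $b$ and gives the opposite sign. All pieces
can be taken from a fixed finite list, since we never need to go all the way
round the collar.
\end{proof}

\subsection{Leading terms}

\begin{prop}\label{prop:lead}
Let $t_1>1$ and $\varepsilon>0$. There are weighted punctures on $X$, arcs
$T_0,N,L_1,\dots,L_r$ as in \S2.3, signs $s_1\le\dots\le s_r$, a finite set
$\mathcal D\subset H_1(X)$, and elements $y_h^{+},y_h^{-}\in\HH_X$ of class $h$
for each $h\in\mathcal D$, with the following properties.
\begin{itemize}
\item[(1)] Every $W_\gamma$ is a nonzero element of the free $\Lambda$-module
$E$ spanned by the elements $(0,h)$ with $h\in\mathcal D$.
\item[(2)] For each $h\in\mathcal D$ and all signs $s,\epsilon$, there is an
index $\gamma$ with $s_\gamma=s$ such that
$$W_\gamma=\epsilon t^d\Big((1+t^s)y_h^s+\sum_i\pm t^{-sn_i}y_{h_i}^s\Big),
\qquad n_i>0,\quad\sum_it_1^{-n_i}<\varepsilon,$$
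for some integer $d$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\Gamma\ge1$ with $t_1^{-\Gamma}<\varepsilon/4$. Take the schedule of
Lemma~\ref{lem:walks} for a large $K$, to be fixed in Step 3, and put
$\mathcal D=\mathcal C+\mathcal C$.

\smallskip\noindent\emph{Step 1: the arcs.}
Number the triples $(h,s,\epsilon)$ by $\gamma=1,\dots,r$, with $s=-1$ first.
For the $\gamma$th triple choose two moored walks, numbered $2\gamma-1$ and
$2\gamma$, whose classes add up to $h$. If possible, choose them with distinct
classes. Otherwise $h=2v$ with $v$ as in Lemma~\ref{lem:walks}(2), and we
choose them with relative area $-2sK^2$. Both walks are said to have
\emph{sign} $s$.

Move the break points slightly so that they are all distinct, replacing
constant pieces by tiny arcs. We do this inside small half-discs, each of which
is contained in or disjoint from every $Z_i$. Since $Z_1$ and $Z_m$ are the
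collar, we may put the initial points of the walks in order in one boundary
interval, and their final points in another, away from all other break points.

At the $i$th break point of walk $j$, for $0\le i\le m$, put a short arc
$b_{j,i}$ pointing into $X$. Its outer end is a \emph{heavy} puncture, with a
short cut straight to $\partial X$. Adjust the $i$th piece of walk $j$ near its
ends to get an arc $a_{j,i}$ that crosses $b_{j,i-1}$ and $b_{j,i}$ once each
and meets no other arc $b$ and no heavy cut. The arcs $a_{j,i}$ are in general
position and may cross one another freely. All the remaining ends of the arcs
$a_{j,i}$ and $b_{j,i}$ are \emph{light} punctures.

Let $L_\gamma$ be an arc near $\partial X$ that starts beside the first
interval, crosses $b_{1,0},\dots,b_{2\gamma,0}$ and no other arc, and then
returns to $\partial X$. We take these arcs nested, and let $T_0$ cut off their
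initial points. One of the two directions along the interval gives the
numbering required in \S2.3, and we use that one. Let $N_0$ be an arc near the
second interval that crosses each $b_{j,m}$ once and no other arc. None of
these arcs meets a heavy cut.

Order the arcs as follows:
$$b_{1,0},\dots,b_{2r,0};\quad a_{1,1},\dots,a_{2r,1};\quad
b_{1,1},\dots,b_{2r,1};\quad a_{1,2},\dots;\quad\dots,b_{2r,m}.$$
For each arc $e$ in turn, perform the Dehn twist about the boundary of a thin
disc containing $e$ and its two end punctures. We choose the twist that carries
an entering strand counterclockwise if $e$ belongs to a walk of sign $+1$, and
clockwise otherwise. Let $f$ be the composite, and put $N=f^{-1}N_0$. As $f$
preserves $\phi$, the element $W_\gamma$ equals $P(fL_\gamma,N_0)$ up to a
power of $t$.

\smallskip\noindent\emph{Step 2: the crossings.}
Suppose that a strand crosses an arc $e$ of sign $s$. The twist replaces it by
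a strand that goes round the disc once on entering and once, in the opposite
direction, on leaving. So a later arc that crosses $e$ meets four new strands.
Compare the path to one of these four points with the path that follows the
old strand to $e$ and then follows $e$. It winds $s\alpha_1$ and $s\alpha_2$
more times about the two ends of $e$, and each
$(\alpha_1,\alpha_2)\in\{0,1\}^2$ occurs once. Passing completely through the
disc changes no winding number. The strand with $(\alpha_1,\alpha_2)=(1,1)$
runs along $e$ in a direction that is determined by $s$ and by the direction in
which the old strand crossed $e$, and it reverses with the latter.

By induction, a point of $fL_\gamma\cap N_0$ is specified by a \emph{route},
together with a choice of $(\alpha_1,\alpha_2)$ for each arc used. A route is a
path that starts on $L_\gamma$, follows a sequence of arcs in increasing order,
changes arcs at crossings, and ends on $N_0$.

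Every route is a walk, up to motions inside the small half-discs. Each such
motion can be merged with a later piece, because a $Z_i$ that meets a half-disc
contains it. So every term of \eqref{eq:pairing} has its class in
$\mathcal C+\mathcal C$, and $W_\gamma\in E$.

Let $\xi_j$ be the point whose route is
$b_{j,0},a_{j,1},b_{j,1},\dots,b_{j,m}$ and whose choices are all $(1,1)$. If
we lead the end of $a_{j,1}$ round the inner end of $b_{j,0}$, so that it
crosses $b_{j,0}$ from the other side, then the sign of $\xi_j$ is reversed. We
may therefore assume that the signs of $\xi_{2\gamma-1}$ and $\xi_{2\gamma}$
have product $\epsilon$.

\smallskip\noindent\emph{Step 3: the principal terms.}
Fix $\gamma$, and write $1,2$ for $2\gamma-1,2\gamma$. Let $v_1,v_2$ be the
classes of the two walks. The points $\xi_1,\xi_2$ and their neighbours on
$N_0'$ give four terms of \eqref{eq:pairing}, which we call \emph{principal}.
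Two of them have classes $2v_1,2v_2$ and degrees $d_{11},d_{22}$. The other two
have the same sign, and their loops differ by a half twist, so their sum is
$\epsilon(1+t^s)\,(d_{12},h)$ for some $d_{12}$. We claim that
\begin{equation}\label{eq:area}
d_{11}+d_{22}-2d_{12}=2\,(\text{relative area of the two walks})+O(m),
\end{equation}
with an absolute implied constant.

The winding numbers in \eqref{eq:phi} are additive in the two points, so they
cancel on the left of \eqref{eq:area}. We may thus forget the punctures. Each
twist is then isotopic to the identity within its disc. The loop
$\delta_{ab}$ is homotopic to the track of $\{f^{-1}a,f^{-1}b\}$ under these
isotopies, closed up in the collar.

The point $f^{-1}\xi_j$ is moved only by the twists that belong to walk $j$.
Each of these carries it along its arc to the crossing with the next arc of the
walk. Between these moves it rests beside an arc $b_{j,i}$, which the arcs of
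other walks do not cross. So each principal loop is a product of $O(m)$ loops,
one for each such twist, closed up in the collar. In each factor, either one
point moves along an arc while the other rests at the boundary, or two nearby
points move along an arc together and turn by a bounded amount relative to it.
By the last sentence of Lemma~\ref{lem:walks}, only finitely many braids occur
as factors, independently of $K$. Their degrees are therefore bounded.

Let $x_i,x_i'$ be the classes of the pieces of the two walks. Multiplying the
factors in $\HH_X$, we find that up to $O(m)$ the three degrees for $\phi_0$
are
$$4\sum_{i<j}x_i\cdot x_j,\qquad 4\sum_{i<j}x_i'\cdot x_j',\qquad
\sum_{i<j}(x_i+x_i')\cdot(x_j+x_j').$$
This proves \eqref{eq:area}. Since $m=O(K)$, we can now fix $K$ so large that
\begin{equation}\label{eq:gain}
s(d_{11}+d_{22}-2d_{12})\le-2\Gamma-4\qquad\text{whenever }v_1=v_2.
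\end{equation}

\smallskip\noindent\emph{Step 4: the weights.}
The number of terms in each $W_\gamma$, their values under $\phi_0$, and all
winding numbers are now fixed. Give every light puncture the weight $w$. For a
walk $j$ belonging to the $\gamma(j)$th triple, give the heavy puncture of
$b_{j,i}$ the weight
$$\Xi+(\gamma(j)+j)\Omega+\theta_j\quad(i=0),\qquad
\Xi\quad(0<i<m),\qquad \Xi-j\Omega\quad(i=m).$$
Let $\|\cdot\|$ be the Euclidean norm in the basis $[c_i]$, and put
$y_h^s=(s\Theta\|h\|^2,h)$. We choose the integers $w$, $\Theta$, $\theta_j$,
$\Omega$, $\Xi$ in this order. When studying an index $\gamma$ of sign $s$, we
call $sd-\Theta\|h\|^2$ the \emph{level} of $(d,h)$. Thus $t^{-sn}y_h^s$ has
level $-n$.

Let $l_{11},l_{22},l_{12}$ be the levels corresponding to
$d_{11},d_{22},d_{12}$. Then
$$l_{11}+l_{22}-2l_{12}=s(d_{11}+d_{22}-2d_{12})-2\Theta\|v_1-v_2\|^2 .$$
By \eqref{eq:gain}, this is at most $-2\Gamma-4$ for every $\gamma$ once
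$\Theta$ is large. The heavy weights along walk $j$ add up to
$(m+1)\Xi+\gamma(j)\Omega+\theta_j$. So $l_{11}-l_{22}$ is independent of $\Xi$
and $\Omega$, and it changes by $4$ when $\theta_1$ increases by $1$. Choose the
$\theta_j$ so that $|l_{11}-l_{22}|\le4$ for every $\gamma$. Then
\begin{equation}\label{eq:levels}
l_{11},\,l_{22}\le l_{12}-\Gamma .
\end{equation}

We next show that the terms that are not principal can be pushed down as far as
we wish. No route meets a heavy cut. Hence a heavy puncture contributes to the
level only when the route uses its arc and makes the choice $1$ at that
puncture. The contribution is twice the weight if the arc has sign $s$, and is
negative otherwise. We then say, in the first case, that the puncture is
\emph{collected}. For each $i$, a route uses at most one arc $b_{j,i}$. When
$\Xi$ is large, a point that fails to collect a puncture for every $i$
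therefore loses an arbitrarily large amount.

Consider a point that does collect one for every $i$. Its route leaves
$b_{j,i-1}$ along $a_{j,i}$ and enters the next arc $b_{j',i}$ from
$a_{j',i}$. The ordering of the arcs forces $j\le j'$. If the route starts on
walk $j\le2\gamma$ and ends on walk $j'$, then the collected weights add up to
$$(m+1)\Xi+\gamma(j)\Omega-(j'-j)\Omega+\theta_j .$$
When $\Omega$ is large, the point thus loses an arbitrarily large amount unless
$j'=j$ and $\gamma(j)=\gamma$. In that case its route is the route of $\xi_1$
or $\xi_2$.

There remain the terms in which both points have one of these two routes, but
the choice $0$ is made at some light puncture. Such a term has the same class
as the corresponding principal term. Its level is lower by at least $2w-C$,
where $C$ is independent of all the parameters. So $w$ can be chosen large
enough at the outset.

The number of terms is fixed. We can therefore make the terms that are not
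principal contribute less than $\varepsilon/2$ to $\sum t_1^{-n_i}$. By
\eqref{eq:levels}, the two remaining error terms contribute less than
$\varepsilon/2$. This proves (2) and shows that $W_\gamma\ne0$.
\end{proof}

\section{Cancellation}

Lemmas \ref{lem:sum} and \ref{lem:values} allow coefficients in $\N[z]$, up to a
common factor. We now find a relation with such coefficients.

\subsection{Positive relations}

For a real number $z_0$, let $\OO_{z_0}$ be the localization of $\R[z]$ at
$z-z_0$. A finite family $(V_i)$ in a free $\Lambda$-module is \emph{balanced
at $z_0$} if $\sum p_iV_i=0$ for some $p_i\in\R[z]$ with all $p_i(z_0)>0$. It
is equivalent to allow $p_i\in\OO_{z_0}$.

This condition is open in $z_0$, and a union of balanced families is balanced.
A balanced family also stays balanced when we adjoin an element of its
$\OO_{z_0}$-span. To see this, add a large multiple of the given relation to
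the relation that expresses the new element.

\begin{lem}\label{lem:positive}
If $(V_i)$ is balanced at every $z_0\ge0$, then $\sum p_iV_i=0$ for some
nonzero polynomials $p_i\in\N[z]$.
\end{lem}

\begin{proof}
Order $\R(z)$ by the behaviour at $+\infty$. Stiemke's theorem
\cite[\S7.8]{Sch}, valid over any ordered field, says that either the $V_i$
satisfy a relation with positive coefficients, or some linear functional is
nonnegative on all of them and positive on one. The second alternative
contradicts balance at large $z_0$. So there is a polynomial relation
$p^\infty$ whose coefficients are positive on some interval $[R,\infty)$ with
$R>0$.

Cover $[0,R+1]$ by finitely many intervals, on each of which some relation is
positive. Combining these relations with polynomial approximations to a
partition of unity, we get a relation $p^0$ that is positive on $[0,R+1]$.
Consider
$$p^\infty+\frac{C\,p^0}{1+\big(z/(R+\frac12)\big)^n}.$$
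For large $C$, this is positive on $[0,R+1]$ for every $n$. For large $n$, it
is positive on $[R+1,\infty)$ too.

Clear the denominator. The relations with prescribed bounds on the degrees of
their coefficients form a vector space defined over $\mathbb Q$, so we may
assume that the coefficients lie in $\Z[z]$. Finally, by P\'olya's theorem
\cite[\S2.24]{HLP}, a polynomial that is positive on $[0,\infty)$ has
nonnegative coefficients after multiplication by a large power of $1+z$.
\end{proof}

\subsection{Balance near the unit circle}

The interval $0\le z\le4$ corresponds to $|t|=1$, where leading terms give no
information. Near this interval the couplers themselves provide the balance.

\begin{lem}\label{lem:circle}
There are numbers $J\ge1$, $\eta>0$ and a finite set $\mathcal B$ of values of
couplers such that
$$\{\tau^iB:0\le i\le J,\ B\in\mathcal B\}$$
is balanced at every point of $[0,4+\eta]$. All elements of $\mathcal B$ are
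divisible by $B_0$, and one of them is $B_*=B_0\nu_2^{\,c}$ for some $c$.
\end{lem}

\begin{proof}
Put $\Lambda'=\Lambda\otimes_{\Z[z]}\OO_4$. Since
$z-4=\tau^{-1}(\tau-1)^2$, every nonzero element of $\Lambda'$ divides a power
of $\tau-1$. The element
$$\nu_2=(2-\tau-\tau^{-1})(2-t^5-t^{-5})$$
has four distinct conjugates under $t\mapsto\sqrt{-1}\,t$. So the eight
elements $\tau^i\nu_2^j$, with $0\le i\le1$ and $0\le j\le3$, form a basis of
$\R(t)$ over $\R(z)$. Their $\OO_4$-span $\mathcal M$ therefore contains
$(\tau-1)^e\Lambda'$ for some $e\ge0$. Put $\kappa=f_2^{\,e+3}$. This is
divisible by $(\tau-1)^{e+3}$, and $\overline\kappa$ is $\kappa$ times a power
of $t$.

By iterating \eqref{eq:finger}, we find two arcs $\lambda_1,\lambda_2$ in a
punctured disc whose pairing is $\kappa$ up to a power of $t$. Enlarge the
disc, draw an arc $c$ beside them, and extend one end of each $\lambda_i$ so
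that it crosses $c$ once. Then
$$P(c,\lambda_1)P(\lambda_1,\lambda_2)P(\lambda_2,c)=t^a\kappa,\qquad
P(c,\lambda_2)P(\lambda_2,\lambda_1)P(\lambda_1,c)=t^b\kappa$$
for some integers $a,b$. A puncture of weight $1$ in the triangle between $c$
and the two extensions changes $a$ by $\pm4$ and $b$ by $\mp4$. So we may
assume that $a\ne b$.

Stretch two copies of the coupler $\beta_0$ along $\lambda_1$ and $\lambda_2$,
and call their mapping classes $\beta_1,\beta_2$. Using
$U_iU_i^*=-U_i-U_i^*$, we expand
$$\beta_1\beta_2\beta_1^{-1}\beta_2^{-1}-1
=U_2U_1^*-U_1U_2^*+U_1U_2U_1^*+U_2U_1^*U_2^*+U_1U_2U_1^*U_2^*.$$
The inverse commutator is given by the same formula with the indices exchanged.
With cocore $c$, these two commutators define couplers. By
Lemma~\ref{lem:chain}(2), their values satisfy
$$B_\pm\in\pm\,tB_0B_0'\kappa\,(t^a-t^b)+B_0B_0'\kappa^2\Lambda .$$
The zeros of $t^a-t^b$ in $\mathbb C^*$ are simple, so it divides $\tau-1$ in
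$\Lambda'$. Hence $B_+\ne0$, and
$$(B_++B_-)\Lambda'\subset(\tau-1)^{e+2}B_+\Lambda'\subset(z-4)B_+\mathcal M.$$
In particular, the sum of the sixteen elements $\tau^i\nu_2^jB_\pm$ lies in
$(z-4)B_+\mathcal M$. This gives a relation among them whose coefficients all
equal $1$ at $z=4$, so they are balanced there.

Their span contains $(\tau-1)^eB_+\Lambda'$. As $\tau-1$ divides $\nu_2$, it
contains $B_*=B_0\nu_2^{\,c}$ and $\tau B_*$ for large $c$. Let $\mathcal B$
consist of $B_*$ and the elements $\nu_2^jB_\pm$ for $0\le j\le3$. These are
values by Lemma~\ref{lem:values}. The family $\mathcal B\cup\tau\mathcal B$ is
balanced at $4$, and hence on some interval $[4-\eta,4+\eta]$ with $\eta<4$.
The family in the statement is a union of multiples of this one, so it is
balanced on the same interval for every $J\ge1$.

Now let $z_0=2+2\cos\theta$ lie in $[0,4-\eta]$. There is a $j$, bounded by a
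constant $j_0$ depending on $\eta$, with $\cos j\theta<0$. In the identity
$$1-(\tau^j+\tau^{-j})\,\tau^j+\tau^{2j}=0,$$
the coefficient $-(\tau^j+\tau^{-j})$ is a polynomial in $z$ that is positive
at $z_0$. For $J=3j_0$, the multiples of this identity by powers of $\tau$ show
that $\{1,\tau,\dots,\tau^J\}$ is balanced at $z_0$.
\end{proof}

\subsection{Failure of the key lemma}

\begin{thm}\label{thm:zero}
There is a surface $Y$ with one boundary component and no punctures that
contains an essential pair of arcs $(T,N)$ with $P(T,N)=0$.
\end{thm}

\begin{proof}
It is enough to find such a pair on a surface with weighted punctures.
Replacing the punctures by subsurfaces preserves the pairing and creates no
bigons.

Take $\mathcal B,J,\eta$ from Lemma~\ref{lem:circle}, and define $t_1>1$ by
$t_1^4+2+t_1^{-4}=4+\eta$. We choose a small $\varepsilon$ and a large $w$,
depending only on $t_1$, and apply Proposition~\ref{prop:lead}. We then choose
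a large $M$ and put $n_\gamma=(J+1)\gamma+s_\gamma M$. Consider the family
$$\mathcal V=\{\tau^{n_\gamma+i}\,\nu_w^{\,j}B\,W_\gamma:
1\le\gamma\le r,\ 0\le i\le J,\ 0\le j\le3,\ B\in\mathcal B\}.$$
By Lemma~\ref{lem:circle}, it is balanced on $[0,4+\eta]$. We claim that it is
also balanced at every $z_0\ge4+\eta$.

Write $z_0=t_0^4+2+t_0^{-4}$ with $t_0\ge t_1$. Then
$$(E\otimes\R)/(z-z_0)=E_+\oplus E_-,$$
where $\tau$ acts on $E_s$ as $t_0^{4s}$. On $E_s$, the operator $u=t^s/t_0$
has order four, and the vectors $u^iy_h^s$ with $0\le i\le3$ and
$h\in\mathcal D$ form a basis. Give $E_+\oplus E_-$ the $\ell^1$ norm for these
bases. The operator $1+t^s=1+t_0u$ is invertible on $E_s$, and its inverse has
norm at most $1/(t_1-1)$. Let $\Pi$ be the operator that acts as
$(1+t^s)^{-1}$ on $E_s$.

Let $\gamma$ correspond to $(h,s,\epsilon)$ in Proposition~\ref{prop:lead}(2).
For either sign $s$ we have
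$$\nu_w=t^{s(4w+1)}(1-t^{-2sw})^2(1-t^{-s(2w+1)})^2 .$$
So, for our choice of $\varepsilon$ and $w$, a positive multiple of
$\Pi(\tau^{n_\gamma}\nu_w^{\,j}W_\gamma)$ has its component in $E_s$ at
distance less than $1/2$ from $\epsilon u^{sd+j}y_h^s$. The component of the
same multiple in $E_{-s}$ has norm at most $Ct_0^{C-8M}$, where $C$ is
independent of $t_0$ and $M$. We choose $M$ so that this is less than $1/2$ for
all $t_0\ge t_1$.

As $h,s,\epsilon$ and $j$ vary, we have thus approximated every basis vector,
and its negative, to within a distance less than $1$. No nonzero linear
functional can be nonnegative on all these approximations, as one sees by
looking at its largest coordinate. Hence the vectors
$\tau^{n_\gamma}\nu_w^{\,j}W_\gamma$ generate $E_+\oplus E_-$ as a convex cone.
In particular, they satisfy a relation with positive coefficients modulo
$z-z_0$. By Nakayama's lemma they span $E\otimes_{\Z[z]}\OO_{z_0}$. So this
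relation can be corrected to an exact one without changing the values of its
coefficients at $z_0$.

The zeros of $\nu_2$ lie on the unit circle, so $B_*/B_0$ is invertible over
$\OO_{z_0}$. The members of $\mathcal V$ with $i=0$ and $B=B_*$ are therefore
balanced at $z_0$, and their span contains $B_0E$. Since
$\mathcal V\subset B_0E$, the claim follows.

Lemma~\ref{lem:positive} now gives a relation among the members of
$\mathcal V$ with nonzero coefficients in $\N[z]$. Multiply it by
$B_0\overline{B_0}$ and expand each coefficient into powers of $z$. By
Lemma~\ref{lem:values}, the result is a vanishing sum of nonzero terms
$\tau^{n_\gamma+i}B'W_\gamma$, in which each $B'$ is the value of a coupler.
When these terms are listed in the lexicographic order of $(\gamma,i)$, the
exponents are nondecreasing. Lemma~\ref{lem:sum} provides the required pair.
\end{proof}

\section{Kernels of the representations}

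\begin{lem}\label{lem:pA}
The unpunctured surface $S$ of genus five with one boundary component has a
Burau-trivial pseudo-Anosov mapping class.
\end{lem}

\begin{proof}
Represent $\beta_0$ on a disc $D$ with five holes, fixing the boundary
pointwise. Let $a_i$ be an arc from the outer boundary to the $i$th hole. After
composing $\beta_0$ with twists about the holes, we may assume that each loop
$\beta_0(a_i)a_i^{-1}$ has total winding number zero. It then lifts to a class
$\omega_i\in H_1(\tilde D)$.

Consider the loop that follows $a_i$, circles the hole and returns. Under
$\beta_0$, the homology class of its lift changes by $(1-t^{\pm2})\omega_i$.
This change is zero because $\beta_0$ lies in the Burau kernel. Since $D$
retracts to a graph, $H_1(\tilde D)$ is torsion-free over $\Z[t^{\pm2}]$, and
so $\omega_i=0$. Thus $\beta_0$ fixes, up to a boundary, the lift of every path
with ends on $\partial D$.

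Cap each hole with a one-holed torus. We obtain a Burau-trivial class of $S$
that is not a power of the boundary twist. Every mapping class of $S$ preserves
the kernel of $\phi_0$ \cite{BPS}, so the Burau-trivial classes form a normal
subgroup. For the once-punctured surface of genus five, every nontrivial normal
subgroup of the mapping class group contains a pseudo-Anosov element
\cite{Iva}; see also \cite{Lon}. This proves the lemma.
\end{proof}

\begin{thm}\label{thm:main}
There is an integer $g_0$ such that the following hold whenever $\Sigma$ has
genus $g\ge g_0$.
\begin{itemize}
\item[(1)] For every $n\ge1$, the kernel of the representation $\Phi_2$ of
$\B_{0,n}(\Sigma)$ contains a nonabelian free group.
\item[(2)] Some nontrivial mapping class of $\Sigma$ acts trivially on
$\HH_\Sigma$ and on the two-point Heisenberg homology with coefficients in
$\Z[\HH_\Sigma]$.
\end{itemize}
\end{thm}

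\begin{proof}
Let $(T,N)$ be the pair in $Y$ given by Theorem~\ref{thm:zero}, in minimal
position. Regard the surface $S$ of Lemma~\ref{lem:pA} as two pieces of
positive genus joined by a band. By boundary connected sums, attach copies of
the two pieces to $Y$ at the ends of $T$, and further copies at the ends of
$N$. The resulting surface $Y'$ contains two copies $S_1,S_2$ of $S$. Their
bands have cores $T$ and $N$, and they meet only where these bands cross. Let
$g_0$ be the genus of $Y'$, and embed $Y'$ in $\Sigma$ away from the punctures.

Let $\beta_i$ be a Burau-trivial pseudo-Anosov class of $S_i$, and put
$\chi=\beta_1\beta_2\beta_1^{-1}\beta_2^{-1}$. The curves $\partial S_1$ and
$\partial S_2$ intersect, and they form no bigon because $T$ and $N$ form none.
The canonical reduction system of $\beta_i$ is $\partial S_i$ \cite{BLM}. If
$\beta_2$ commuted with $\beta_1$, it would preserve $\partial S_1$. But a
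curve preserved by $\beta_2$ can be made disjoint from its canonical reduction
system. Hence $\chi\ne1$.

Both $\beta_i$ preserve $\phi_\Sigma$, and on homology
$$\beta_1\beta_2-\beta_2\beta_1=U_1U_2-U_2U_1.$$
Since $P(T,N)=0$, Lemma~\ref{lem:chain}(1) shows that this operator sends every
product of arcs to a class that pairs trivially with every product of arcs.
By the facts recalled in \S1.1, the operator is zero on
$H_2^{BM}(\tilde B_{n,2}(\Sigma))$ and on the Heisenberg homology. So $\chi$
acts trivially on both modules. This proves (2).

Let $F\subset\B_{0,n}(\Sigma)$ be the group of braids in which only the first
strand moves. It is the fundamental group of $\Sigma$ minus the other
punctures, so it is free and nonabelian. Let $\mathcal N$ be the group of
mapping classes of $\Sigma_n$ that preserve $\phi_\Sigma$ and act trivially on
$H_2^{BM}(\tilde B_{n,2}(\Sigma))$. Braids lift to the covering, so $F$
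normalizes $\mathcal N$.

The class $\chi\in\mathcal N$ normalizes $F$. It acts nontrivially on $F$,
because a nontrivial mapping class of $Y'$ acts nontrivially on $\pi_1(Y')$
based at the boundary. Thus some commutator $[\chi,\alpha]$ with $\alpha\in F$
is a nontrivial element of $\mathcal N\cap F$. Two nontrivial normal subgroups
of a nonabelian free group intersect in a nonabelian free group. Hence
$\mathcal N\cap[F,[F,F]]$ is free and nonabelian. Finally, $H_\Sigma$ is
two-step nilpotent, so every braid $\beta$ in this group has
$\psi_\Sigma(\beta)=1$. Since also $\tilde\beta_*=1$, we get $\Phi_2(\beta)=1$.
\end{proof}

It follows that in large genus no choice of coefficient module makes either of
these two-point representations faithful. The construction does not extend as
it stands to all $k$. With four or more points, two disjoint couplers can each
contain two of the points, and the sum in Lemma~\ref{lem:sum} acquires
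nonlinear terms. We do not know whether, for each $k\ge3$, the representation
$\Phi_k$ is unfaithful in sufficiently large genus.

\end{document}
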